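\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,algorithm,algorithmic}
\newcommand{\mbf}{\mathbf}
\newcommand{\mcl}{\mathcal}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Data Exchange in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the data exchange problem, $m$ users hold linear combinations of the $N$ packets of a file, and broadcast to one another until everyone can decode it. We consider arbitrary separable convex costs and individual capacity constraints. We give a randomized algorithm that never errs and finds optimal rates in $\tO(mN^\omega)$ expected operations, where $\omega$ is the exponent of matrix multiplication. We also give a deterministic algorithm that uses $\tO(mN^3)$ operations. Up to logarithmic factors, these are the costs of just computing the rank of each user's side-information, by fast and by ordinary Gaussian elimination respectively. Within the same bounds we construct an optimal linear scheme over any field with at least $m-1$ elements, and this field size cannot be lowered. Finally, we show that finding the rates is at least as hard as verifying $m-2$ independent matrix products, and that finding the decoders is at least as hard as computing $m$ of them.
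\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that several nearby devices have been downloading one file over a lossy link. None of them has all of it, but together they do, and they can finish the download by broadcasting to each other. The data exchange problem asks how much each device should send, and what. The answer depends on the pattern of losses and must be recomputed for every file, so the time needed to find it matters.

Consider the following instance from~\cite{M15}. The file consists of $w_1,\dots,w_6$, and three users hold $\{w_1,w_2\}$, $\{w_2,w_4,w_5,w_6\}$ and $\{w_3,w_4,w_5,w_6\}$. User~$1$ lacks four packets and is the only holder of $w_1$, so five transmissions are necessary. Let us agree in advance to send only combinations whose coefficients sum to zero. These form a five-dimensional space, and a user who learns this space and owns a single packet can decode the file. It remains to pick a basis of the space from what the users can send. For instance, user~$1$ sends $w_1-w_2$, user~$2$ sends $w_2-w_4$ and $w_4-w_5$, and user~$3$ sends $w_3-w_4$ and $w_5-w_6$.

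In this example, fixing the span of the transmissions first took care of all the receivers at once, and what remained was a linear independence problem. Both of our algorithms work this way. One draws the span at random and certifies the result. The other starts from a convenient span and corrects it when necessary.

\subsection*{Contributions}
Milosavljevic \emph{et al.}~\cite{M15} solve the problem deterministically in $\mcl O((m^6N^3+m^7)\log N)$ operations for linear costs, with a further factor of $N$ for convex costs. Their randomized algorithm uses $\mcl O(mN^4\log N)$ operations, and fails with a probability that depends on the field size. For all separable convex costs, with or without capacity constraints, we obtain the following.
\begin{enumerate}
\item A randomized algorithm that is always correct, works over every finite field, and uses $\tO(mN^\omega)$ operations in expectation. One may take $\omega=2.372$~\cite{ADV25}.
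\item A deterministic algorithm that uses $\tO(mN^3)$ operations and no submodular function minimization.
\item A deterministic procedure that turns the output of either algorithm into encoders and decoders over $\F_q$ in $\tO(mN^\omega)$ operations, whenever $q\ge m-1$. Over every smaller field the cut-set bound can be unachievable. The construction in~\cite{M15} takes $\mcl O(m^4N^3\log(mN))$ operations and assumes $q>m$.
\item Reductions from the verification and from the computation of independent matrix products. The second shows that $mN^\omega$ is the right order for arithmetic circuits that produce a complete scheme.
\end{enumerate}
We do not obtain the exponent $\omega$ deterministically, and for the rates alone our evidence of optimality is a reduction rather than an unconditional bound.

\subsection*{Literature Overview}
The problem was introduced in~\cite{ESS10}, and is a finite version of communication for omniscience~\cite{CN04}. Randomized algorithms appear in~\cite{SSBE10,OS11,M15}, and deterministic algorithms based on submodular function minimization (SFM) in~\cite{CW14,M15,D18}. Ding \emph{et al.}~\cite{DSR19} find the minimum sum-rate of a general source with $m$ parametric SFM calls. With the recent SFM algorithm of~\cite{EN26}, $m$ calls cost $\tO(m^3N^\omega+m^4)$, even if a rank evaluation is charged only $N^\omega$. For uncoded packets and linear costs, Li and Gastpar~\cite{LG17} give an $\mcl O(m^3N^3\log N)$ algorithm. For linear costs one can also treat each SFM call as a linear matroid intersection and apply~\cite{GX96}, for a total of $\tO(m^2N^{2.62})$. When $m$ is small, the bounds that use fast matrix multiplication can be lower than our deterministic bound, but not than our randomized one.

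Several ideas that we use come from elsewhere. Lov\'asz~\cite{L77} represented the Dilworth truncation by intersecting subspaces with a generic hyperplane, and Raz and Wigderson~\cite{RW19} treated higher codimension. The MDS codes of~\cite{LG17} play a similar role for uncoded packets. Improving a matrix by successive perturbations goes back to Geelen~\cite{G99}, and was applied to network coding in~\cite{HKM05}. Our bound on the total length of augmenting paths is modeled on results for online matching~\cite{BHR19} and online matroid intersection~\cite{BGH23}. It needs a different potential, because our constraints are only intersecting submodular. Our code construction combines the field size argument of Jaggi \emph{et al.}~\cite{J05} with recursive updates in the style of Harvey~\cite{H09}.

Section~\ref{sec:model} states the problem and the main theorem. Sections~\ref{sec:det}, \ref{sec:code} and~\ref{sec:rand} contain the deterministic algorithm, the code construction and the randomized algorithm. Section~\ref{sec:lower} gives the reductions, and Section~\ref{sec:concl} discusses what remains open. The proofs are in the appendices.

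\section{System Model and Preliminaries}\label{sec:model}
The file is a column vector $\mbf w\in\F_q^N$. User $i\in\mcl M=\{1,\dots,m\}$, $m\ge2$, observes $\mbf A_i\mbf w$, where $\mbf A_i$ has at most $N$ rows. For $\mcl S\subseteq\mcl M$, let $r(\mcl S)$ be the rank of the matrices $\mbf A_i$, $i\in\mcl S$, stacked together. We assume that $r(\mcl M)=N$.

In a linear scheme, user $i$ broadcasts $R_i$ linear combinations of its observations, and every user recovers $\mbf w$ by applying a decoding matrix to what it holds and hears. We write $R(\mcl S)=\sum_{i\in\mcl S}R_i$, and $\mbf e_i$ for the $i$th unit vector. Every scheme, linear or not, obeys the cut-set bound
\begin{align}
R(\mcl S)\ge N-r(\mcl M\setminus\mcl S),\quad\forall\mcl S\subsetneq\mcl M.\label{eq:cut}
\end{align}
User $i$ has an integer capacity $c_i$ and a cost function $\varphi_i$ whose increments $d_i(a)=\varphi_i(a)-\varphi_i(a-1)$ are nonnegative and non-decreasing in $a$. The problem is
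\begin{align}
\min_{\mbf R\in\mathbb Z^m}\sum_{i=1}^m\varphi_i(R_i),\quad\text{s.t. \eqref{eq:cut} and }\mbf 0\le\mbf R\le\mbf c.\label{eq:problem}
\end{align}
Appendix~\ref{app:budget} shows that more than $N$ transmissions are never needed. We therefore assume $c_i\le N$, with $c_i=N$ meaning no constraint.

We charge one operation for arithmetic on, or comparison of, elements of $\F_q$, indices and cost values, and for evaluating a cost or drawing a random element. The notation $\tO$ hides powers of $\log(mN)$. We fix any $\omega\in(2,3]$ such that $n\times n$ matrices can be multiplied in $\mcl O(n^\omega)$ operations.

\begin{theorem}\label{thm:main}
Over every finite field, problem~\eqref{eq:problem} can be solved, or found to be infeasible,
\begin{enumerate}
\item[(a)] deterministically in $\tO(mN^3)$ operations;
\item[(b)] by a randomized algorithm that never errs, in $\tO(mN^\omega)$ expected operations.
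\end{enumerate}
If $q\ge m-1$, both algorithms also return the encoding and decoding matrices of a linear scheme over $\F_q$ with the optimal rates, within the same bounds.
\end{theorem}

We use the standard fact that ranks, kernels and inverses of matrices of order at most $N$ cost $\mcl O(N^\omega)$. The lexicographically first maximal independent set of rows of an $mN\times N$ matrix costs $\mcl O(mN^\omega)$~\cite{JPS13}.

The algorithms compute in the smallest extension $\K$ of $\F_q$ with
\begin{align}
|\K|\ge2N(m+N).\label{eq:K}
\end{align}
Its degree $\nu$ is $\mcl O(\log(mN))$, so an operation in $\K$ costs $\tO(1)$. If $\nu>1$ then $\sqrt q=\mcl O(m+N)$, and an irreducible polynomial of degree $\nu$ can be found deterministically in $\tO(\sqrt q)$ operations~\cite{S90}. Let $V_i\subseteq\K^N$ be the row space of $\mbf A_i$ over $\K$, and let $V_{\mcl S}=\sum_{i\in\mcl S}V_i$. Then $\dim V_{\mcl S}=r(\mcl S)$.

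\begin{lemma}\label{lm:select}
Given $n\le|\F|$ nonzero linear functionals on $\F^s$, where $\F$ is $\F_q$ or $\K$, a vector on which none of them vanishes can be found deterministically in $\mcl O(ns\log(2n))$ operations in $\F$.
\end{lemma}
The proof is in Appendix~\ref{app:select}.

\section{Deterministic Algorithm}\label{sec:det}
As in~\cite{M15}, we first solve the problem for a fixed sum-rate $\beta$, and then search over $\beta$.

\subsection{Greedy allocation of a fixed budget}
Fix $\beta\in\{0,\dots,N\}$ and put
\begin{align*}
k=N-\beta,\qquad f(\mcl S)=r(\mcl S)-k\quad(\mcl S\ne\emptyset).
\end{align*}
Taking complements shows that a vector $\mbf R\in\mathbb Z_+^m$ with $R(\mcl M)=\beta$ satisfies~\eqref{eq:cut} if and only if it belongs to
\begin{align*}
P_\beta=\{\mbf R\in\mathbb Z_+^m:\ R(\mcl S)\le f(\mcl S),\ \forall\mcl S\ne\emptyset\}.
\end{align*}
We call $\beta$ \emph{feasible} if some such vector satisfies $\mbf R\le\mbf c$, and denote the least cost of one by $h(\beta)$. If $r(\{i\})<k$ for some $i$, then $\beta$ is infeasible. Both algorithms test this first, so we assume from now on that $f\ge0$.

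We need two classical facts. First, since $f$ is nonnegative, integral and intersecting submodular, the nonnegative real solutions of the inequalities defining $P_\beta$ form an integral polymatroid. Its intersection with a box with integer bounds has integer vertices~\cite{F05}.

Second, a separable convex cost is minimized over the integer bases of a polymatroid by marginal allocation~\cite{FG86}. We use this in the following form. List the pairs $(i,a)$, $1\le a\le c_i$, by non-decreasing $d_i(a)$, breaking ties by $a$ and then by $i$. Start with $\mbf R=\mbf 0$ and scan the list. If $\mbf R+\mbf e_i\in P_\beta$, \emph{accept} $(i,a)$ and increase $R_i$ by one. Otherwise \emph{reject} it. Then $\beta$ is feasible if and only if the final vector has $R(\mcl M)=\beta$, and in that case its cost is $h(\beta)$. Once a pair is rejected, so are all later pairs of the same user. It remains to make these decisions quickly.

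\subsection{Frames and augmenting paths}
\begin{definition}
A \emph{frame} consists of linearly independent vectors $\mbf u_1,\dots,\mbf u_\beta\in\K^N$ whose span $H$ satisfies
\begin{align}
H+V_i=\K^N,\quad\forall i\in\mcl M,\label{eq:trans}
\end{align}
together with a number $\rho\le\beta$ and an \emph{owner} $o(t)\in\mcl M$ for each $t\le\rho$, such that $\mbf u_t\in V_{o(t)}$. The indices $t>\rho$ are \emph{free}. The \emph{rate} $R_i$ is the number of indices owned by user $i$.
\end{definition}

A frame without free indices is a linear scheme over $\K$: user $o(t)$ sends $\mbf u_t\mbf w$, and \eqref{eq:trans} says that everybody can decode. For any frame and any nonempty $\mcl S$, put $W(\mcl S)=V_{\mcl S}\cap H$. By~\eqref{eq:trans},
\begin{align}
\dim W(\mcl S)=r(\mcl S)+\beta-N=f(\mcl S).\label{eq:dim}
\end{align}
The vectors owned by $\mcl S$ are independent and lie in $W(\mcl S)$. Hence \emph{the rate vector of every frame belongs to $P_\beta$}.

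By~\eqref{eq:trans}, each $V_j$ contains a $k$-dimensional complement $Z_j$ of $H$. Once a user $j$ is fixed as the \emph{root}, each vector can be written uniquely as $\mbf v=\sum_tv_t\mbf u_t+\mbf z$ with $\mbf z\in Z_j$. We say that user $i$ \emph{sees} the index $t$ if $v_t\ne0$ for some $\mbf v\in V_i$.

\begin{definition}
The \emph{search from $j$} starts with $\mcl S_0=\{j\}$. If a user in $\mcl S_a$ sees a free index, the search \emph{succeeds at depth $a$}. Otherwise $\mcl S_{a+1}$ consists of $\mcl S_a$ and the owners of all indices seen by users in $\mcl S_a$. The search \emph{fails} if $\mcl S_{a+1}=\mcl S_a$.
\end{definition}

\begin{lemma}\label{lm:search}
In a frame with rate vector $\mbf R$, the search from $j$ succeeds if and only if $\mbf R+\mbf e_j\in P_\beta$.
\end{lemma}
The proof is in Appendix~\ref{app:search}.

To run searches, extend $\mbf u_1,\dots,\mbf u_\beta$ to a basis of $\K^N$. For each user, store a basis of $V_i$ together with its coordinates in this extended basis. By~\eqref{eq:trans} the basis of $V_i$ can be chosen so that the coordinates have the form
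\begin{align}
\begin{bmatrix}\mbf X_i&\mbf 0\\ \mbf Y_i&\mbf I_k\end{bmatrix}.\label{eq:tab}
\end{align}
We call~\eqref{eq:tab} the \emph{tableau} of user $i$, and let $Z_i$ be spanned by its last $k$ basis vectors. With root $j$, user $i$ sees $t$ if and only if
\begin{align}
\text{column $t$ of $\mbf X_i$ or of $\mbf Y_i-\mbf Y_j$ is nonzero.}\label{eq:see}
\end{align}
A search visits only $j$ and owners, that is, at most $\min\{m,N+1\}$ users. Each visit costs $\mcl O(N^2)$.

\begin{lemma}\label{lm:update}
A frame with $\rho=0$ and its tableaux can be constructed in $\tO(mN^3)$ operations. If the search from $j$ succeeds at depth $p$, then the frame and its tableaux can be updated in $\tO((p+1)mN^2)$ operations so that the rate vector becomes $\mbf R+\mbf e_j$.
\end{lemma}
The proof is in Appendix~\ref{app:update}. It shortens the path found by the search one step at a time, by perturbing one vector of the frame.

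\begin{example}
Let three users hold $\{w_1,w_2\}$, $\{w_2,w_3\}$ and $\{w_1,w_3\}$, and let $\beta=2$. We identify a vector with the combination it describes. Suppose that $\mbf u_1=w_2$ is owned by user~$1$ and that $\mbf u_2=w_1-w_3$ is free. Take $j=2$ and $Z_2=\spn\{w_3\}$. User~$2$ sees only index~$1$. Its owner holds $w_1=\mbf u_2+w_3$ and so sees the free index, and the depth is~$1$. After $\mbf u_1$ is perturbed to $w_2+w_1$, user~$2$ holds $w_2+w_3=\mbf u_1-\mbf u_2$. This vector replaces $\mbf u_2$ and completes the scheme.
\end{example}

\begin{algorithm}[h]
\caption{Deterministic allocation of the budget $\beta$}\label{alg:det}
\begin{algorithmic}[1]
\STATE Construct a frame with $\rho=0$ and its tableaux.
\FOR{each pair $(j,a)$ in the list}
\STATE Search from $j$.
\STATE If the search succeeds, apply Lemma~\ref{lm:update}. Otherwise delete the remaining pairs of user $j$.
\ENDFOR
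\STATE Return the frame. The budget is feasible iff $\rho=\beta$.
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lm:search}, Algorithm~\ref{alg:det} accepts exactly the pairs that marginal allocation accepts.

\subsection{Total length of the augmenting paths}
The order of the searches is dictated by the costs, and the only immediate bound on their depth is $N$. The next lemma shows that the average is much smaller.

\begin{lemma}\label{lm:depth}
For any order of the pairs, the depths of the successful searches in Algorithm~\ref{alg:det} sum to at most $4N\log_2^3(2N)$.
\end{lemma}
The proof is in Appendix~\ref{app:depth}.

\begin{remark}\label{rmk:det}
Algorithm~\ref{alg:det} makes at most $N$ successful and $m$ failed searches, at a total cost of $\mcl O((m+N)\min\{m,N\}N^2)=\mcl O(mN^3)$ operations in $\K$. By Lemmas~\ref{lm:update} and~\ref{lm:depth}, its complexity is $\tO(mN^3)$.
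\end{remark}

\subsection{Searching over the budget}
Let $\bar\beta=\min\{N,c(\mcl M)\}$.

\begin{lemma}\label{lm:budget}
If problem~\eqref{eq:problem} is feasible, then the feasible budgets in $\{0,\dots,N\}$ form an interval whose largest element is $\bar\beta$. On this interval $h$ is convex, and its minimum is the optimal value of~\eqref{eq:problem}.
\end{lemma}
Convexity is stated in~\cite{M15}. The proof there takes a convex combination of rate vectors, which need not be integral, so Appendix~\ref{app:budget} gives a proof that includes the rounding step.

We first test $\bar\beta$, and stop if it is infeasible. Otherwise, binary search finds the least feasible $\beta$ for which $\beta=\bar\beta$ or $h(\beta+1)\ge h(\beta)$. This takes $\mcl O(\log(2N))$ calls to Algorithm~\ref{alg:det}, and proves the statement about rates in Theorem~\ref{thm:main}(a).

\section{Code Construction}\label{sec:code}
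For the optimal budget we now have a frame without free indices, which is a scheme over $\K$. The packets, however, are symbols of $\F_q$.

\begin{theorem}\label{thm:code}
Let $q\ge m-1$. From a frame without free indices, one can compute the encoding and decoding matrices of a linear scheme over $\F_q$ with the same rates, deterministically and in $\tO(mN^\omega)$ operations.
\end{theorem}
The proof is in Appendix~\ref{app:code}. The condition on $q$ is best possible, even if nonlinear schemes are allowed.

\begin{example}
Let $m\ge q+2$ and $N=2$. User $m$ holds the whole file. Each other user holds one nonzero combination, and all $q+1$ one-dimensional subspaces of $\F_q^2$ occur among these users. Then $\mbf R=\mbf e_m$ satisfies~\eqref{eq:cut}. However, if one symbol is sent, two different files $\mbf w$ and $\mbf w'$ produce the same transmission. Some user's combination vanishes on $\mbf w-\mbf w'$, and that user cannot decode.
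\end{example}

\section{Randomized Algorithm}\label{sec:rand}
If $H$ is drawn at random, no perturbations are likely to be needed, and all decisions can be made by one elimination. An unlucky draw may reject a pair that should be accepted. Lemma~\ref{lm:search} detects this, because it holds for every frame.

\begin{algorithm}[h]
\caption{Randomized allocation of the budget $\beta$}\label{alg:rand}
\begin{algorithmic}[1]
\STATE Draw $\mbf\Pi\in\K^{N\times k}$ uniformly, and let $H=\{\mbf v:\mbf v\mbf\Pi=\mbf 0\}$. Restart unless $\rank(\mbf A_i\mbf\Pi)=k$ for all $i$.
\STATE For each pair $(i,a)$, draw $\mbf u_{i,a}$ independently and uniformly from $V_i\cap H$.
\STATE Select each pair whose vector is not in the span of the vectors of the pairs before it in the list.
\STATE Give each selected $\mbf u_{i,a}$ the owner $i$, and extend the selected vectors, in order, to a basis of $H$. Compute the tableaux of this frame.
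\STATE For each user $j$ that has an unselected pair, take the first such pair. Search from $j$, treating as free all vectors except those selected before that pair. Restart if one of these searches succeeds.
\STATE Return the frame. The budget is feasible iff $\rho=\beta$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:rand}
Whenever Algorithm~\ref{alg:rand} returns, the selected pairs are those accepted by marginal allocation. Each attempt takes $\tO(mN^\omega)$ operations and returns with probability at least $1/2$.
\end{theorem}
The proof is in Appendix~\ref{app:rand}. Using Algorithm~\ref{alg:rand} in the binary search, and applying Theorem~\ref{thm:code} to the final frame of either algorithm, completes the proof of Theorem~\ref{thm:main}.

\section{Lower Bounds}\label{sec:lower}
The following reductions explain the product form of the bound $mN^\omega$. Both use linear costs and no capacity constraints, and take linear time.

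\begin{theorem}\label{thm:lower}
Let $\mbf F_i,\mbf G_i,\mbf J_i$ be $n\times n$ matrices.
\begin{enumerate}
\item[(a)] There is an instance with $m\ge3$ users and $N=2n$ whose optimal value tells whether $\mbf F_i\mbf G_i=\mbf J_i$ for all $i\le m-2$.
\item[(b)] There is an instance with $m$ users and $N=3n$ in which the decoding matrices of an optimal scheme contain the products $\mbf F_i\mbf G_i$ for all $i\le m$.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:lower}.

\begin{remark}
Let $\omega_0$ be the exact exponent of matrix multiplication in the given characteristic, and let $n\ge2$. By Sch\"onhage's asymptotic sum inequality, $m$ independent $n\times n$ products have tensor rank at least $mn^{\omega_0}$. An arithmetic circuit that computes them as formal expressions needs at least half that many multiplications and divisions~\cite[Chs.~7, 14, 15]{BCS97}. By~(b), circuits that produce the decoders have size $\Omega(mN^{\omega_0})$, while Theorem~\ref{thm:main}(b) holds for every $\omega>\omega_0$.

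By~(a), an error-free algorithm for the rates alone that is polynomially faster than ours would verify batches of products, without error, faster than we can compute them. We know of no such method. Over the reals, deterministic verification has been shown to have the same exponent as multiplication~\cite{C26}, but that result does not cover finite fields. Part~(a) says nothing about algorithms that are allowed to err.
\end{remark}

\section{Conclusion}\label{sec:concl}
Optimal rates and an optimal scheme for data exchange can be found in about the time needed to row-reduce the users' matrices, for all separable convex costs and capacity constraints. With fast matrix multiplication our algorithm uses randomness, though it never errs.

We leave open whether $\tO(mN^\omega)$ operations suffice deterministically. When $c(\mcl M)=N$, problem~\eqref{eq:problem} is feasible exactly when $\F_q^N$ has a basis with $c_i$ rows from each $\mbf A_i$. This is a linear matroid intersection problem, for which the best deterministic bound known to us is $\tO(mN^{2.62})$~\cite{GX96}. A positive answer would improve that bound as well.

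\appendices
\section{Proof of Lemma~\ref{lm:select}}\label{app:select}
Assign each functional to the last coordinate in which it has a nonzero coefficient. Let $t_0$ be the first coordinate to which some functional is assigned. Put $x_t=0$ for $t<t_0$ and $x_{t_0}=1$, which makes the functionals assigned to $t_0$ nonzero. Choose the remaining coordinates in increasing order. Each of the at most $n-1<|\F|$ functionals assigned to $t$ forbids one value of $x_t$, and is unaffected by later coordinates. An allowed value is found by sorting the forbidden ones.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lm:search}}\label{app:search}
Let $j\in\mcl S$. Since $Z_j\subseteq V_{\mcl S}$, we have $V_{\mcl S}=W(\mcl S)\oplus Z_j$. Thus $W(\mcl S)$ is the projection of $V_{\mcl S}$ onto $H$ along $Z_j$. This has two consequences.
\begin{enumerate}
\item[(i)] With root $j$, the indices seen by users in $\mcl S$ are exactly those that occur in the expansion of some vector of $W(\mcl S)$.
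\item[(ii)] If $\mcl S\cap\mcl C\ne\emptyset$, then $W(\mcl S\cup\mcl C)=W(\mcl S)+W(\mcl C)$. To see this, project along $Z_i$ for some $i\in\mcl S\cap\mcl C$.
\end{enumerate}
Write $U(\mcl S)=\spn\{\mbf u_t:t\le\rho,\ o(t)\in\mcl S\}$. This is a subspace of $W(\mcl S)$ of dimension $R(\mcl S)$.

Suppose that the search fails with final set $\mcl S$. By~(i), $W(\mcl S)\subseteq U(\mcl S)$. Then \eqref{eq:dim} gives $f(\mcl S)=R(\mcl S)$, so $\mbf R+\mbf e_j\notin P_\beta$.

Conversely, if $\mbf R+\mbf e_j\notin P_\beta$, then $f(\mcl S)=R(\mcl S)$ for some $\mcl S\ni j$, and so $W(\mcl S)=U(\mcl S)$. By~(i), users in $\mcl S$ see only indices owned in $\mcl S$. The search never leaves $\mcl S$ and never meets a free index.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lm:update}}\label{app:update}
\emph{Initial frame.} Let $H_t=\spn\{\mbf u_1,\dots,\mbf u_t\}$. We choose $\mbf u_t$ outside $H_{t-1}$ and outside each $H_{t-1}+V_i$ that is a proper subspace. To do so, keep bases of the annihilators of these $m+1$ spaces, take one functional from each nonzero annihilator, and apply Lemma~\ref{lm:select} over $\K$. Updating an annihilator takes one elimination step and costs $\mcl O(N^2)$. In the end
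\begin{align*}
\dim(H_\beta+V_i)=\min\{N,\ r(\{i\})+\beta\}=N.
\end{align*}
Including the tableaux, the cost is $\tO(mN^3)$.

\emph{Change of root.} Replace the last $k$ vectors of the extended basis by the stored basis of $Z_j$. This replaces every $\mbf Y_i$ by $\mbf Y_i-\mbf Y_j$, and costs $\mcl O(mN^2)$. The last $k$ vectors of the extended basis are never needed explicitly. Now $\mbf Y_j=\mbf 0$, and the tableaux display the coordinates that define what each user sees. Below, $[\mbf x]=(x_1,\dots,x_N)$ is the coordinate vector of $\mbf x$.

\emph{One move.} Let $t\le\rho$, $\mbf v\in V_{o(t)}$ and $\mu\in\K$, with $\mu\ne0$ and $\mu v_t\ne1$. Replace $\mbf u_t$ by
\begin{align*}
\mbf u_t+\frac{\mu}{1-\mu v_t}\,\mbf v\ \in V_{o(t)}.
\end{align*}
Direct substitution shows that every vector $\mbf x$ is the combination of the new vectors with coefficients
\begin{align}
[\mbf x]'=[\mbf x]-\mu x_t[\mbf v].\label{eq:move}
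\end{align}
In particular, we again have a basis of $\K^N$.

Let $\mbf y$ be column $t$ of the tableau of user $l$. Let $\bar{\mbf v}$ be the row vector of the same length that consists of zeros followed by the last $k$ entries of $[\mbf v]$. By~\eqref{eq:move}, the last $k$ columns of the tableau are multiplied on the left by $\mbf I-\mu\mbf y\bar{\mbf v}$, whose determinant is $1-\mu\bar{\mbf v}\mbf y$. If this is nonzero, those columns still have rank $k$, so \eqref{eq:trans} still holds for $l$. Multiplying the tableau and the stored basis by $(\mbf I-\mu\mbf y\bar{\mbf v})^{-1}$ then restores the form~\eqref{eq:tab}. The inverse is the identity plus a matrix of rank at most one, so this costs $\mcl O(N^2)$. For $l=j$ the last $k$ entries of $\mbf y$ are zero, so $Z_j$ and $\mbf Y_j=\mbf 0$ are preserved.

Altogether at most $m+2<|\K|$ values of $\mu$ are excluded. A move that preserves all the conditions on a frame therefore costs $\tO(mN^2)$.

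\emph{Augmentation.} Tracing the search backwards gives a sequence
\begin{align*}
j=i_0,\ t_1,\ i_1,\ \dots,\ t_p,\ i_p,\ t_{p+1},
\end{align*}
in which $o(t_a)=i_a\in\mcl S_a\setminus\mcl S_{a-1}$ for $1\le a\le p$, and $t_{p+1}$ is free. Since the search proceeds level by level,
\begin{align}
i_a\text{ sees }t_{a+1},\text{ but sees no }t_b\text{ with }b>a+1.\label{eq:path}
\end{align}
If $p\ge1$, choose a stored basis vector $\mbf v\in V_{i_p}$ with $v_{t_{p+1}}\ne0$, and make a move with $t=t_p$. Users $i_0,\dots,i_{p-2}$ do not see $t_p$, so by~\eqref{eq:move} the coordinates of their vectors do not change. User $i_{p-1}$ has a vector $\mbf x$ with $x_{t_p}\ne0$ and $x_{t_{p+1}}=0$. Its new coordinate at $t_{p+1}$ is $-\mu x_{t_p}v_{t_{p+1}}\ne0$. Hence \eqref{eq:path} holds for the sequence obtained by deleting $t_p$ and $i_p$.

After $p$ moves, user $j$ sees a free index $t$. Since $\mbf Y_j=\mbf 0$, one of the rows of $\mbf X_j$ describes a vector $\mbf v\in V_j\cap H$ with $v_t\ne0$. Replace $\mbf u_t$ by $\mbf v$, exchange the indices $t$ and $\rho+1$, and give the latter the owner $j$. This does not change $H$. It changes each tableau by one pivot in its first $\beta$ columns, at a total cost of $\mcl O(mN^2)$.\hfill$\blacksquare$

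\section{Proof of Lemma~\ref{lm:depth}}\label{app:depth}
Let $\psi(x)=x\log_2x$ with $\psi(0)=0$, and let $L=\log_2(2N)$. On the nonnegative integers $\psi$ is non-decreasing, and concavity of the binary entropy function gives
\begin{align}
\psi(x+y)-\psi(x)-\psi(y)\ge2\min\{x,y\}.\label{eq:psi}
\end{align}
In particular, $\psi$ is superadditive. Fix $\varepsilon\in(0,1]$ and define
\begin{align*}
\Phi(\mbf R)=\min_{\mcl P}\sum_{\mcl C\in\mcl P}\bigl[f(\mcl C)-R(\mcl C)-\varepsilon\psi(R(\mcl C))\bigr],
\end{align*}
where $\mcl P$ ranges over all families of disjoint nonempty subsets of $\mcl M$, including the empty family. The function $\Phi$ is non-increasing in $\mbf R$, and $-\varepsilon\psi(N)\le\Phi(\mbf R)\le0$ on $P_\beta$.

Call an increment from $\mbf R$ to $\mbf R+\mbf e_j$ \emph{covered} if $j$ lies in a member of some minimizing family for $\mbf R$. A covered increment lowers $\Phi$ by at least~$1$. Hence at most $\varepsilon NL$ increments are covered.

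We claim that an increment that is not covered has depth $p\le3L/\varepsilon$. Fix a minimizing family $\mcl P$. For $0\le a\le p$, let $\mcl P_a$ consist of the members of $\mcl P$ that meet $\mcl S_a$, let $\mcl B_a$ be their union, and put
\begin{align*}
\mcl D_a&=\mcl S_a\cup\mcl B_a,\qquad x_a=R(\mcl D_a),\\
y_a&=\psi(x_a)-\sum_{\mcl C\in\mcl P_a}\psi(R(\mcl C)).
\end{align*}
Then $0\le x_a\le N$ and $0\le y_a\le N^2$.

Let $a<p$. We use the notation and facts (i) and~(ii) of Appendix~\ref{app:search}. By~(i), $W(\mcl S_a)\subseteq U(\mcl S_{a+1})$. By~(ii), and since $U(\mcl C)\subseteq W(\mcl C)$,
\begin{align*}
W(\mcl D_a)&=W(\mcl S_a)+\sum_{\mcl C\in\mcl P_a}W(\mcl C)\\
&\subseteq U(\mcl D_{a+1}\setminus\mcl B_a)+\sum_{\mcl C\in\mcl P_a}W(\mcl C).
\end{align*}
Taking dimensions and using~\eqref{eq:dim}, we get
\begin{align}
f(\mcl D_a)\le x_{a+1}+\sum_{\mcl C\in\mcl P_a}\bigl[f(\mcl C)-R(\mcl C)\bigr].\label{eq:merge}
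\end{align}
Replace the members of $\mcl P_a$ in $\mcl P$ by the single set $\mcl D_a$. The new family is disjoint and covers $j$, so its value is strictly larger than $\Phi(\mbf R)$. By~\eqref{eq:merge}, the increase is at most $x_{a+1}-x_a-\varepsilon y_a$. Therefore
\begin{align}
\Delta_a\triangleq x_{a+1}-x_a>\varepsilon y_a,\label{eq:grow}
\end{align}
and in particular $\Delta_a\ge1$. The members of $\mcl P_{a+1}\setminus\mcl P_a$ lie in $\mcl D_{a+1}\setminus\mcl D_a$, so their rates sum to at most $\Delta_a$. By~\eqref{eq:psi},
\begin{align}
y_{a+1}-y_a&\ge\psi(x_a+\Delta_a)-\psi(x_a)-\psi(\Delta_a)\nonumber\\
&\ge2\min\{x_a,\Delta_a\}.\label{eq:y}
\end{align}
A step with $\Delta_a>x_a$ has $x_{a+1}\ge2x_a+1$, so there are at most $L$ such steps. In every other step, \eqref{eq:grow} and~\eqref{eq:y} give $y_{a+1}\ge\max\{2,(1+\varepsilon)y_a\}$. Since $y_a$ never decreases and $\log_2(1+\varepsilon)\ge\varepsilon$, there are at most $1+2\varepsilon^{-1}\log_2N\le2L/\varepsilon$ of these. This proves the claim.

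For an integer $D\ge3L$, take $\varepsilon=3L/D$. It follows that at most $3NL^2/D$ successful searches have depth greater than $D$. The same is trivially true for $1\le D<3L$, because there are at most $N$ successful searches. No depth exceeds $N$, since each level adds an owner. The sum of the depths is therefore at most
\begin{align*}
N+\sum_{D=1}^N\frac{3NL^2}{D}\le4NL^3.\tag*{$\blacksquare$}
\end{align*}

\section{Proof of Lemma~\ref{lm:budget}}\label{app:budget}
Let $\mbf R$ be feasible for~\eqref{eq:problem}, with $R(\mcl M)>N$. Put
\begin{align*}
\sigma(\mcl S)=R(\mcl M)-N+r(\mcl S)-R(\mcl S).
\end{align*}
This function is submodular, with $\sigma(\mcl M)=0$ and $\sigma(\emptyset)>0$, and \eqref{eq:cut} says that it is nonnegative on nonempty sets. Its zero sets are therefore closed under intersection. The smallest of them, $\mcl T$, has $R(\mcl T)\ge R(\mcl M)-N>0$, so it contains some $j$ with $R_j\ge1$. Lowering $R_j$ by one leaves $\sigma$ unchanged on sets containing $j$. It lowers $\sigma$ by one on the other sets, where $\sigma$ was positive. The new vector is feasible and costs no more. Thus some optimal vector has $R(\mcl M)\le N$.

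Raising a rate preserves~\eqref{eq:cut}, so the feasible budgets up to $N$ form an interval that ends at $\bar\beta$.

Let $\beta-1$ and $\beta+1$ lie in this interval, and let $\mbf x$ be the midpoint of optimal vectors for them. Extend each $\varphi_i$ linearly between consecutive integers. Then $\mbf x$ satisfies~\eqref{eq:cut}, $x(\mcl M)=\beta$, and its cost is at most $\frac12(h(\beta-1)+h(\beta+1))$. Intersect the polymatroid for the budget $\beta$ with the box $\lfloor\mbf x\rfloor\le\mbf R\le\lceil\mbf x\rceil$. The points of this intersection with $R(\mcl M)=\beta$ form a face, which contains $\mbf x$ and has integer vertices. The cost is affine on the box, so one of these vertices costs no more than $\mbf x$. Hence $2h(\beta)\le h(\beta-1)+h(\beta+1)$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:code}}\label{app:code}
Let $1,\theta,\dots,\theta^{\nu-1}$ be a basis of $\K$ over $\F_q$, and write $\mbf u_t=\sum_s\theta^s\mbf u_{t,s}$ with $\mbf u_{t,s}\in\F_q^N$. Since $\mbf A_{o(t)}$ has entries in $\F_q$, each $\mbf u_{t,s}$ lies in its row space. For each user $l$, let $\mbf M_l$ be the invertible matrix whose rows are $\mbf u_1,\dots,\mbf u_\beta$ followed by a basis of $Z_l$.

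For $t=1,\dots,\beta$ we choose $\mbf x\in\F_q^\nu$, put $\hat{\mbf u}_t=\sum_sx_s\mbf u_{t,s}$, and replace row $t$ of $\mbf M_l$ by $\hat{\mbf u}_t$ for every $l\ne o(t)$. This multiplies $\det\mbf M_l$ by
\begin{align}
\sum_sx_s\bigl(\mbf u_{t,s}\mbf M_l^{-1}\bigr)_t.\label{eq:factor}
\end{align}
Substituting $\theta^s$ for $x_s$ gives $1$, so the coefficients in~\eqref{eq:factor} are not all zero. Some coordinate of~\eqref{eq:factor} over $\F_q$ is therefore a nonzero functional of $\mbf x$. We take one such functional for each $l\ne o(t)$. There are $m-1\le q$ of them, so Lemma~\ref{lm:select} gives an $\mbf x$ that keeps all the matrices invertible.

At the end, each row of $\mbf M_l$ either is some $\hat{\mbf u}_t$ or lies in $V_l$. Hence the vectors $\hat{\mbf u}_t$ and the rows of $\mbf A_l$ have rank $N$, over $\K$ and so over $\F_q$. They form the required scheme. Its encoding and decoding matrices are found by solving linear systems, at a cost of $\mcl O(N^\omega)$ per user.

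It remains to compute the coefficients in~\eqref{eq:factor} quickly. We process an interval $I$ of indices recursively. The input consists of the $|I|\times|I|$ matrices
\begin{align*}
\mbf\Gamma_{l,s}=\Bigl[\bigl(\mbf u_{t,s}\mbf M_l^{-1}\bigr)_{t'}\Bigr]_{t,t'\in I},
\end{align*}
with $\mbf M_l$ as it stands when the first index of $I$ is reached. For $I=\{1,\dots,\beta\}$ they cost $\tO(mN^\omega)$. If $|I|=1$, they are the coefficients we need.

Otherwise split $I$ into halves $I_1$ and $I_2$, and denote the corresponding blocks by superscripts. Process $I_1$ using the blocks $\mbf\Gamma^{11}_{l,s}$. Let $\mbf\Lambda_{l,s}$ be the diagonal matrix whose entry for $t\in I_1$ is the chosen $x_s$ if $o(t)\ne l$, and $\theta^s$ if $o(t)=l$. Processing $I_1$ has replaced $\mbf M_l$ by $\mbf E_l\mbf M_l$, where $\mbf E_l$ agrees with the identity outside the rows $I_1$, and
\begin{align*}
\mbf E_l^{1b}=\sum_s\mbf\Lambda_{l,s}\mbf\Gamma_{l,s}^{1b},\quad b=1,2.
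\end{align*}
We have $\det\mbf E_l^{11}=\det\mbf E_l\ne0$. The columns $I_2$ of $\mbf E_l^{-1}$ contain $-(\mbf E_l^{11})^{-1}\mbf E_l^{12}$ in the rows $I_1$, the identity in the rows $I_2$, and zeros elsewhere. The input for $I_2$ is therefore
\begin{align*}
\mbf\Gamma_{l,s}^{22}-\mbf\Gamma_{l,s}^{21}(\mbf E_l^{11})^{-1}\mbf E_l^{12}.
\end{align*}
The cost satisfies $T(n)=T(\lceil n/2\rceil)+T(\lfloor n/2\rfloor)+\tO(mn^\omega)$ with $T(1)=\tO(m)$. Hence $T(\beta)=\tO(mN^\omega)$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:rand}}\label{app:rand}
\emph{Correctness.} The test in Step~1 guarantees $\dim H=\beta$ and~\eqref{eq:trans}. So Step~4 produces a frame, and it remains a frame if only an initial segment of the selected vectors keep their owners.

Suppose that selection and acceptance agree before the pair $(i,a)$, and let $\mbf R$ be the rate vector at that point. If $(i,a)$ is selected, we have a frame with rates $\mbf R+\mbf e_i$, so the pair is accepted. If it is the first unselected pair of user $i$, it is rejected, by Step~5 and Lemma~\ref{lm:search}. If it is a later unselected pair, it is rejected because an earlier one was. The first claim follows by induction.

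\emph{Complexity.} Steps 1, 2 and~4 cost $\mcl O(N^\omega)$ operations in $\K$ per user, and Step~3 costs $\mcl O(mN^\omega)$. Before Step~5, record which columns of each $\mbf X_i$ vanish. For each $t$, sort the $t$th columns of $\mbf Y_1,\dots,\mbf Y_m$, and give two columns the same label exactly when they are equal. This takes $\tO(mN^2)$ operations, after which \eqref{eq:see} can be tested in constant time for any root. A search visits at most $N+1$ users, so all the searches together cost $\mcl O(mN^2)$.

\emph{Success probability.} Let $\mcl A$ be the set of accepted pairs. Algorithm~\ref{alg:det} shows that there is a frame over $\K$ with the corresponding rates. Let $\mbf\Pi^*\in\K^{N\times k}$ have the span of this frame as its left kernel. By~\eqref{eq:trans}, some $k$ rows of $\mbf A_i$ form a matrix $\mbf D_i$ with $\det(\mbf D_i\mbf\Pi^*)\ne0$.

Treat the entries of $\mbf\Pi$, and of a row vector $\mbf x_{i,a}$ for each pair, as variables. Define
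\begin{align*}
\mbf u_{i,a}=\mbf x_{i,a}\mbf A_i\bigl(\det(\mbf D_i\mbf\Pi)\,\mbf I-\mbf\Pi\adj(\mbf D_i\mbf\Pi)\,\mbf D_i\bigr).
\end{align*}
For $k=0$ this means $\mbf u_{i,a}=\mbf x_{i,a}\mbf A_i$. The entries have degree at most $k+1$. The vector $\mbf u_{i,a}$ lies in $V_i\cap H$, and it equals $\det(\mbf D_i\mbf\Pi)\,\mbf x_{i,a}\mbf A_i$ if $\mbf x_{i,a}\mbf A_i\in H$. So whenever the determinant is nonzero, $\mbf x_{i,a}\mapsto\mbf u_{i,a}$ is a linear map onto $V_i\cap H$. A uniform $\mbf x_{i,a}$ then gives the distribution used in Step~2.

At $\mbf\Pi=\mbf\Pi^*$, the vectors $\mbf u_{i,a}$ with $(i,a)\in\mcl A$ can be made equal to the owned vectors of the frame. Hence some $|\mcl A|\times|\mcl A|$ minor of these vectors is a nonzero polynomial. Its product with all the $\det(\mbf D_i\mbf\Pi)$ is a nonzero polynomial of degree at most
\begin{align*}
\beta(k+1)+mk\le N(m+N).
\end{align*}
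A nonzero polynomial of degree $d$ vanishes at a uniform point with probability at most $d/|\K|$~\cite{S80}. By~\eqref{eq:K}, with probability at least $1/2$ Step~1 is passed and the vectors indexed by $\mcl A$ are independent.

In this event the selected pairs are exactly $\mcl A$, by induction along the list. Indeed, the vector of an accepted pair is independent of the earlier accepted vectors, which span all the earlier vectors. The vector of a rejected pair lies in their span, since otherwise we would have a frame with rates outside $P_\beta$. By Lemma~\ref{lm:search}, every search in Step~5 fails, and the algorithm returns.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
(a) Let $\mbf A_{m-1}=[\,\mbf I_n\ \ \mbf 0\,]$, $\mbf A_m=\mbf I_{2n}$, and
\begin{align*}
\mbf A_i=\begin{bmatrix}\mbf I_n&\mbf G_i\\ \mbf F_i&\mbf J_i\end{bmatrix},\quad i\le m-2.
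\end{align*}
Then $r(\{i\})=n+\rank(\mbf J_i-\mbf F_i\mbf G_i)$ for $i\le m-2$. Let a symbol cost $n+2$ for user $m$, and $n+1$ for everybody else.

User $m-1$ must hear $n$ symbols, so $\beta\ge n$. The vector $n\mbf e_m$ belongs to $P_n$ and costs $n(n+2)$, whereas any vector with $\beta>n$ costs at least $(n+1)^2$. The optimum therefore has $\beta=k=n$.

If all the identities hold, then $R_i\le f(\{i\})=0$ for $i<m$, and the optimal value is $n(n+2)$. If the $i$th identity fails, then $\mbf e_i+(n-1)\mbf e_m\in P_n$, and the optimal value is smaller.

(b) Use the sum-rate cost and
\begin{align*}
\mbf A_i=\begin{bmatrix}\mbf I_n&\mbf F_i&\mbf 0\\ \mbf 0&\mbf I_n&\mbf G_i\\ \mbf 0&\mbf 0&\mbf I_n\end{bmatrix}.
\end{align*}
The optimal scheme sends nothing, and the decoding matrix of user $i$ is $\mbf A_i^{-1}$. Its upper right block is $\mbf F_i\mbf G_i$.\hfill$\blacksquare$

\end{document}
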